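\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\dB}{\mathbb{B}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bar\alpha}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Leb}{\mathrm{Leb}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{Confinement and trend to equilibrium for run-and-tumble processes with internal memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

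\begin{abstract}
In the velocity jump models of Erban and Othmer, a bacterium perceives its environment only through an internal variable that records the recent past. We prove that these processes are exponentially ergodic in total variation, in every dimension, when the signalling pathway is monotone. The response need not be weak and the adaptation need not be fast. The proof rests on an exact formula for the chemotactic drift, which is a nonlinear version of de Gennes' formula. For a general pathway, the sign of this drift decides between ergodicity and transience. In shallow gradients we also identify the rate of convergence: it is asymptotically the spectral gap of the limiting Keller--Segel diffusion.
\end{abstract}

\section{Introduction}
\subsection{The model and main results}

The standard individual-based models of bacterial chemotaxis are piecewise deterministic Markov processes (see \cite{Da} for background). A cell runs in a straight line and tumbles at random times. It does not measure gradients. Instead, a chemical pathway compares the present signal with the one met in the recent past, and modulates the tumbling rate. Following Erban and Othmer \cite{EO04,EO05}, we consider the process $(X_t,V_t,Z_t)$ of position, velocity and internal state, in $\dR^d\times\dR^d\times\dR^k$, with generator
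\begin{equation}\label{eq:gen}
Lf=v\cdot\nabla_xf+\big(F(z)-(v\cdot\nabla U(x))B\big)\cdot\nabla_zf
+\lambda(z)\int\big(f(x,v',z)-f(x,v,z)\big)Q(v,dv').
\end{equation}
Here $-U$ is the perceived signal, typically the logarithm of the concentration of attractant, and $B\in\dR^k$. The velocity jumps according to $Q$ at rate $\lambda(Z_t)$, and
\begin{equation}\label{eq:ode}
\dot X_t=V_t,\qquad \dot Z_t=F(Z_t)+u_tB,\qquad u_t=-\frac{d}{dt}U(X_t).
\end{equation}
The basic example is the excitation--adaptation model of \cite{EO04,EO05}:
\begin{equation}\label{eq:EO}
t_e\dot y_1=-U(X)-y_1-y_2,\qquad t_a\dot y_2=-U(X)-y_2,\qquad \lambda=\Lambda(y_1).
\end{equation}
It takes the form \eqref{eq:ode} in the variables $z=(y_1,-U(x)-y_2)$, with $B=(0,1)$ and $F(z)=((z_2-z_1)/t_e,-z_2/t_a)$.

Does this mechanism hold the cells near a source of attractant, and does their distribution settle down? Fontbona, Gu\'erin and Malrieu \cite{FGM12} gave this question as a motivation for their work. They answered it for a one-dimensional model without memory, which corresponds to an infinitely fast pathway. The purpose of this paper is to answer it for \eqref{eq:gen}.

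The function $U$ is always $G$-Lipschitz, and the following two hypotheses are always in force.
\begin{itemize}
\item[(V)] The velocities lie in the support $\cV$ of a probability measure $\sigma$ that is invariant under the orthogonal group, and $\max_\cV|v|=1$. For some $m\ge1$, $c_0>0$ and $\alpha\in\dR$, and all $v\in\cV$,
\[
\sigma Q=\sigma,\qquad Q^m(v,\cdot)\ge c_0\sigma,\qquad \int v'\,Q(v,dv')=\alpha v .
\]
\item[(P)] The functions $F$ and $\lambda$ are $C^1$ and Lipschitz, $F(0)=0$, and $0<\lambda_-\le\lambda\le\lambda_+$. There is a compact convex neighborhood $\cZ$ of $0$ that is forward invariant under $\dot z=F(z)+u_tB$ whenever $|u|\le G$. The flow $\varphi_t$ of $F$ satisfies $\|D\varphi_t(z)\|\le C_0e^{-\gamma t}$ on $\cZ$, with $\gamma>0$. With $A=DF(0)$, the vectors $B,AB,\dots,A^{k-1}B$ span $\dR^k$.
\end{itemize}
Hypothesis (V) covers uniform resampling in a ball or in $\{-1,1\}$. It also covers every kernel on the sphere $\mathbb S^{d-1}$, $d\geq2$, with a density that depends only on the turning angle. It forces $|\alpha|^m\le1-c_0$, and we set
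\[
\ba=1-\alpha>0,\qquad \Sigma=\frac1d\int|v|^2\,\sigma(dv).
\]
Hypothesis (P) says that the pathway adapts, and that the signal acts on every internal variable. The state space is $E=\dR^d\times\cV\times\cZ$, so only the values of $F$ and $\lambda$ on $\cZ$ matter. We write $\zeta=(x,v,z)$ for a state and $P_t$ for the semigroup.

\begin{defi}
The impulse response of the pathway is
\[
\cR(t,z)=-\nabla\lambda(\varphi_t(z))\cdot D\varphi_t(z)B .
\]
The pathway is monotone if, for each $z\in\cZ$, the function $\cR(\cdot,z)$ is nonnegative and not identically zero.
\end{defi}
In words, a small step up in attractant never raises the tumbling rate at a later time. Our main hypothesis on the landscape is the following.
\begin{itemize}
\item[(U)] The function $U$ is nonnegative and $C^1$ outside a compact set. As $|x|\to\infty$,
\[
\liminf\frac{U(x)}{|x|}>0,\qquad \liminf|\nabla U(x)|>0,\qquad \sup_{|y|\le1}|\nabla U(x+y)-\nabla U(x)|\to0 .
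\]
\end{itemize}
No symmetry or convexity is required; the simplest example is $U(x)=c|x|$. For a weight $W\ge1$, let $\|f\|_W=\sup|f|/W$. We use the same symbol for the associated operator norm, and we identify a probability measure $\mu$ with the operator $f\mapsto\mu(f)$. The main result is the following.

\begin{thm}\label{th:main}
Assume that (U) holds and that the pathway is monotone. Then the process has a unique invariant probability measure $\mu$, which is absolutely continuous with respect to $dx\,\sigma(dv)\,dz$. There are $\theta,\rho,C>0$ such that, for $W=e^{\theta U}$,
\begin{equation}\label{eq:main}
\mu(W)<\infty\qquad\text{and}\qquad \|P_t-\mu\|_W\le Ce^{-\rho t}\quad\text{for all }t\ge0 .
\end{equation}
In particular $\|P_t(\zeta,\cdot)-\mu\|_{\TV}\le Ce^{\theta U(x)}e^{-\rho t}$.
\end{thm}

Equivalently, the kinetic equation dual to \eqref{eq:gen} has a unique normalized steady state, which attracts solutions exponentially fast in a weighted $L^1$ space.

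\begin{cor}\label{cor:EO}
Assume (U). Let $t_e,t_a>0$ and $\ell\ge Gt_a$. Let $\Lambda$ be $C^1$, positive and nonincreasing on $[-\ell,\ell]$, with $\Lambda'(0)<0$. Then the conclusion of Theorem~\ref{th:main} holds for the model \eqref{eq:EO}, with $\cZ=[-\ell,\ell]^2$.
\end{cor}

Indeed (P) is immediate, and
\[
\cR(t,z)=-\Lambda'\big((e^{tA}z)_1\big)\,\frac1{t_e}\int_0^te^{-(t-s)/t_e}e^{-s/t_a}\,ds
\]
is nonnegative, and positive for large $t$. Nonlinear scalar pathways with $B=1$, $F'<0$, $\lambda'\le0$ and $\lambda'(0)<0$ are monotone too. They satisfy (P) if the range of $F$ contains $[-G,G]$. This includes the methylation model of Tu, Shimizu and Berg \cite{TSB}, when the steepest gradient is below the maximal speed of adaptation.

Theorem~\ref{th:main} is a consequence of an exact formula and of a dichotomy, both of which hold without monotonicity. Define
\begin{equation}\label{eq:tau}
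\tau(z)=\int_0^\infty\exp\Big(-\ba\int_0^t\lambda(\varphi_s(z))\,ds\Big)dt,\qquad \kappa(z)=B\cdot\nabla\tau(z),
\end{equation}
and
\begin{equation}\label{eq:chi}
D=\Sigma\,\tau(0)=\frac{\Sigma}{\ba\lambda(0)},\qquad
\chi=\Sigma\,\kappa(0)=\frac{\Sigma}{\lambda(0)}\int_0^\infty\cR(t,0)\,e^{-\ba\lambda(0)t}\,dt .
\end{equation}

\begin{thm}\label{th:drift}
\textup{(i)} Let $U(x)=g\cdot x$ with $0<|g|\le G$. Then $(V,Z)$ has a unique invariant law $\nu_g$. The mean rate of decrease of $U$, namely $J(g)=-\int g\cdot v\,d\nu_g$, satisfies
\begin{equation}\label{eq:J}
J(g)=\int\kappa(z)\,(g\cdot v)^2\,\nu_g(dv,dz).
\end{equation}
One has $J(g)=\chi|g|^2+o(|g|^2)$ as $g\to0$. If the pathway is monotone, then for every such $g$
\begin{equation}\label{eq:Jlow}
J(g)\ge\frac{\lambda_-}{\lambda_+}\,\big(\min_\cZ\kappa\big)\,\Sigma\,|g|^2>0 .
\end{equation}

\textup{(ii)} Assume (U), and let $\cG$ be the set of limit points of $\nabla U(x)$ as $|x|\to\infty$. If $J>0$ on $\cG$, the conclusion of Theorem~\ref{th:main} holds. If $J<0$ on $\cG$, then $|X_t|\to\infty$ almost surely, from every initial state.
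\end{thm}

The coefficient $\chi$ is the one obtained in linear response by de Gennes \cite{dG}; see \cite{EO04,EO05,Loc} for the effect of the persistence $\alpha$. Formula \eqref{eq:J} is valid at any strength of the response.

Hypothesis (U) excludes landscapes with ridges, such as $|x_1|+|x_2|$. These can be treated when tumbles erase the direction. Call the pathway \emph{strictly ordered} if adding a positive constant to the input $u$ strictly increases the mean time to the first tumble. This is required for every initial $z\in\cZ$ and every input that has values in $[-G,G]$ before and after the change. The two examples above have this property when the rate function is strictly decreasing.

\begin{thm}\label{th:convex}
Assume that $Q(v,\cdot)=\sigma$ and that the pathway is strictly ordered. If $U$ is convex and tends to $+\infty$ at infinity, then the conclusion of Theorem~\ref{th:main} holds with $W=e^{\theta|x|}$.
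\end{thm}

Our last result identifies the rate in shallow gradients. Let $P^\eps_t$ be the semigroup in the landscape $U(\eps x)$, for $0<\eps\le1$. Its macroscopic counterpart is the Keller--Segel diffusion
\begin{equation}\label{eq:KS}
d\xi_t=-\chi\nabla U(\xi_t)\,dt+\sqrt{2D}\,d\beta_t ,
\end{equation}
where $\beta$ is a Brownian motion. When $\chi>0$, we denote its invariant law by $\mu_0\propto e^{-\chi U/D}$ and its spectral gap by
\[
\rho_0=\inf_f\frac{D\int|\nabla f|^2\,d\mu_0}{\mathrm{Var}_{\mu_0}(f)} .
\]

\begin{thm}\label{th:rate}
Assume (U) and $\chi>0$. Assume also that $U\in C^2(\dR^d)$, that $\nabla^2U\to0$ at infinity, and that $\nabla U\ne0$ almost everywhere. Put $W_\eps(\zeta)=\exp(\chi U(\eps x)/2D)$. Then $\rho_0>0$. For small $\eps$ there is a unique invariant law $\mu_\eps$, and the following statements hold.
\begin{itemize}
\item[\textup{(i)}] For each $\rho\in(0,\rho_0)$ there are $C,\eps_0>0$ such that
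\[
\|P^\eps_t-\mu_\eps\|_{W_\eps}\le Ce^{-\rho\eps^2t}\qquad\text{for all }t\ge0\text{ and }\eps\le\eps_0 .
\]
\item[\textup{(ii)}] The law of $\eps x$ under $\mu_\eps$ converges weakly to $\mu_0$.
\item[\textup{(iii)}] The exact rate $\rho_\eps=-\lim_{t\to\infty}t^{-1}\log\|P^\eps_t-\mu_\eps\|_{W_\eps}$ satisfies $\rho_\eps/\eps^2\to\rho_0$ as $\eps\to0$.
\end{itemize}
\end{thm}

The earlier results on confinement that we know all concern models without memory, in which the rate is a function of $(x,v)$. In dimension one, \cite{FGM12} computes the invariant law and obtains an explicit rate by coupling. That rate is shown there to have the right diffusive limit, and Theorem~\ref{th:rate} is the counterpart of this observation. More general one-dimensional models are treated in \cite{FGM16} and, by hypocoercivity, in \cite{CRS}. In higher dimension, Mischler and Weng \cite{MW} handle radial signals, and F\'etique \cite{Fe} handles sufficiently strong biases. The closest work is that of Evans and Yolda\c s \cite{EY1}, who use Harris' theorem under conditions on the landscape that imply (U). Angle-dependent kernels are considered in \cite{EY2}, and unbounded velocities in \cite{BEZ}.

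For models with internal variables, the literature deals with existence of solutions \cite{BC}, with diffusion limits \cite{EO04,EO05,RS,PSTY}, and with the limit of fast adaptation \cite{PTV,Bl}. We are not aware of a previous proof that such a model has a stationary state on $\dR^d$. Memory creates two difficulties. The tumbling rate lags behind the velocity, so a cell heading the wrong way may well tumble rarely. Moreover, the internal state has no noise of its own, although convergence in total variation requires two copies of it to meet exactly.

Section~\ref{sec:identity} overcomes the first difficulty, by showing that $X+\tau(Z)V$ performs a noisy gradient descent. The correction of $X$ by a constant multiple of $V$ is classical, and appears in \cite{FGM12}; the point here is the choice of the function $\tau$. Section~\ref{sec:minor} deals with the second difficulty by varying the jump times, an idea used for switched flows in \cite{BH,BLMZ}. Theorems~\ref{th:main}, \ref{th:drift} and \ref{th:convex} are proved in Section~\ref{sec:confinement}, and Theorem~\ref{th:rate} in Section~\ref{sec:rate}.

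Let us state the limits of these results. The signal is prescribed and has a bounded gradient. The constants in \eqref{eq:main} are not explicit. We do not treat the case where $J$ vanishes or changes sign on $\cG$.

\subsection{Preliminaries}

We write $\dB(x,r)$ for a closed ball and $\|\eta-\eta'\|_\TV=\sup_S|\eta(S)-\eta'(S)|$. The letter $C$ denotes constants that may change from line to line. We use Harris' theorem in the following form.

\begin{thm}[\cite{HM}]\label{th:harris}
Let $P$ be a Markov kernel and $W\ge1$ a function with $PW\le aW+b$, where $a\in(0,1)$. Suppose that there are $R>2b/(1-a)$, $p>0$ and a probability measure $\nu$ such that $P(\zeta,\cdot)\ge p\nu$ whenever $W(\zeta)\le R$. Then $P$ has a unique invariant probability measure $\mu$, one has $\mu(W)<\infty$, and $\|P^j-\mu\|_W$ tends to zero geometrically.
\end{thm}

Given a path $\omega$ for the position, the internal state is the solution of
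\begin{equation}\label{eq:int}
Z_s=z+\int_0^sF(Z_r)\,dr-\big(U(\omega_s)-U(\omega_0)\big)B .
\end{equation}
This defines the process for any Lipschitz $U$. By Gronwall's lemma, on $[0,t]$ the solution is a Lipschitz function of $(\omega,z)$ for the uniform norm. The constant depends only on $t$, $|B|$ and the Lipschitz constants of $F$ and $U$. If these constants stay bounded, the solution is also continuous in $(F,U)$ for locally uniform convergence, uniformly over bounded sets of $(\omega,z)$.

Differentiating $s\mapsto\varphi_{t-s}(Z_s)$ gives $Z_t=\varphi_t(z)+\int_0^tu_s\,D\varphi_{t-s}(Z_s)B\,ds$. Hence
\begin{equation}\label{eq:apriori}
|Z_t|\le C_0\Big(|z|e^{-\gamma t}+\frac{|B|}{\gamma}\sup_{s\le t}|u_s|\Big).
\end{equation}

\begin{lem}\label{le:compare}
For each $t$ there is $C_t$ with the following property. Let $U$ and $\tilde U$ be $G$-Lipschitz, and suppose that $U-\tilde U$ has oscillation at most $\delta$ on $\dB(x,t)$. Then the two processes started at $(x,v,z)$ can be coupled so that their positions agree on $[0,t]$ with probability at least $1-C_t\delta$.
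\end{lem}
\begin{proof}
Construct both by thinning the same Poisson process of rate $\lambda_+$, with the same new velocities. While the positions agree, \eqref{eq:int} shows that the two rates differ by at most $C\delta$.
\end{proof}

\section{The anticipated position}\label{sec:identity}

Suppose that the landscape is made flat at time $0$. The internal state then follows $\varphi_t(z)$, and the mean velocity is $v\exp(-\ba\int_0^t\lambda(\varphi_s(z))ds)$. So the mean position converges to $x+\tau(z)v$. We now follow this anticipated position in the true landscape.

\begin{lem}\label{le:tau}
The function $\tau$ is $C^1$ on $\cZ$, and
\begin{gather}
1+F\cdot\nabla\tau-\ba\lambda\tau=0,\label{eq:poisson}\\
\kappa(z)=\ba\int_0^\infty\Big(\int_0^t\cR(s,z)\,ds\Big)\exp\Big(-\ba\int_0^t\lambda(\varphi_s(z))\,ds\Big)dt .\label{eq:kappa}
\end{gather}
If the pathway is monotone, then $\min_\cZ\kappa>0$.
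\end{lem}
\begin{proof}
By (P), the gradient of the integrand in \eqref{eq:tau} is continuous and bounded by $Ce^{-\ba\lambda_-t}$ on the convex set $\cZ$. We may therefore differentiate under the integral, which gives \eqref{eq:kappa}. Positivity follows by continuity and compactness. Next, the flow property gives
\[
\tau(z)=\int_0^he^{-\ba\int_0^t\lambda(\varphi_s(z))ds}\,dt+e^{-\ba\int_0^h\lambda(\varphi_s(z))ds}\,\tau(\varphi_h(z)).
\]
Differentiating at $h=0$ yields \eqref{eq:poisson}.
\end{proof}

The last expression for $\chi$ in \eqref{eq:chi} is \eqref{eq:kappa} at $z=0$.

\begin{prop}\label{pr:identity}
For any $G$-Lipschitz $U$ and any initial state,
\begin{equation}\label{eq:identity}
X_t+\tau(Z_t)V_t=x+\tau(z)v+\int_0^t\kappa(Z_s)\,u_sV_s\,ds+M_t .
\end{equation}
Here $M$ is a martingale with $M_0=0$, bounded jumps, and predictable bracket
\[
\langle M\rangle_t=\int_0^t\lambda(Z_s)\tau(Z_s)^2\,\Gamma(V_s)\,ds,\qquad \Gamma(v)=\int(v'-v)\otimes(v'-v)\,Q(v,dv').
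\]
\end{prop}
\begin{proof}
Between tumbles, $X+\tau(Z)V$ has derivative $(1+F\cdot\nabla\tau+u\kappa)V$. At a tumble it jumps by $\tau(Z)\Delta V$. By (V), the compensator of these jumps has derivative $-\ba\lambda\tau V$. The sum of the two derivatives equals $\kappa uV$ by \eqref{eq:poisson}. Take for $M$ the compensated sum of the jumps.
\end{proof}

Where $U$ is differentiable, the drift in \eqref{eq:identity} is $-\kappa(Z)(V\otimes V)\nabla U(X)$. For a monotone pathway it never points uphill, whatever the cell remembers.

\section{The minorization of the transition law}\label{sec:minor}

Let $\ell_r$ be the uniform law on the ball $\dB((x_0,0),r)$ of the space $\dR^d\times\dR^k$ of pairs $(x,z)$.

\begin{lem}\label{le:minor}
Suppose that $U$ is differentiable at $x_0$, with $\nabla U(x_0)\ne0$. Let $K\subset\dR^d\times\cZ$ be bounded. For every large enough $t$ there are $r,p>0$ such that
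\begin{equation}\label{eq:minor}
P_t((x,v,z),\cdot)\ge p\;\ell_r\otimes\sigma\qquad\text{for all }(x,z)\in K\text{ and }v\in\cV .
\end{equation}
The bound is stable in the following sense. One can choose $r$ and $p$ so that \eqref{eq:minor} also holds for every system $(\tilde F,\tilde U,\tilde\lambda)$ such that $\lambda_-\le\tilde\lambda\le\lambda_+$, and such that $\tilde F,\tilde U$ satisfy a prescribed Lipschitz bound and are close enough to $F,U$ on a large enough ball.
\end{lem}

\begin{proof}
The \emph{endpoint} of a path for the position is the final value of $(X,Z)$, computed from \eqref{eq:int}. We build a family of paths, indexed by $y\in\dR^{d+k}$, whose endpoints are close to $(x_0,0)+y$.

\smallskip
\emph{Step 1: slow paths.} Put $g=\nabla U(x_0)$. On the space of $h\in C^1([0,1],\dR^d)$ with $h(0)=0$, consider the linear map
\[
h\longmapsto\Big(h(1),\ -\int_0^1(g\cdot\dot h(s))\,e^{(1-s)A}B\,ds\Big)\in\dR^d\times\dR^k .
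\]
It is onto. Indeed, if $(a,b)$ is orthogonal to its range, then $a=(b\cdot e^{sA}B)g$ for all $s\in[0,1]$. Since $g\neq0$, this gives $b\cdot A^jB=0$ for all $j\ge1$. The matrix $A$ is invertible because $e^{tA}=D\varphi_t(0)\to0$. So $AB,\dots,A^kB$ span $\dR^k$, whence $b=0$ and then $a=0$.

Let $y\mapsto h_y$ be a linear right inverse. Linearizing \eqref{eq:int} shows that the path $x_0+h_y$, with initial internal state $0$, has endpoint $(x_0,0)+y+o(|y|)$. Fix $r$ so small that, for $|y|\le2r$, this error is at most $r/4$ and $|\dot h_y|\le1/(2d)$.

For $(x,z)\in K$, define a path $\omega_y$ on $[0,t]$ as follows. It goes from $x$ to $x_0$ at speed $1/(2d)$, rests at $x_0$ until time $t-1$, and then follows $x_0+h_y$. During the rest, the internal state decays exponentially. So for $t$ large, uniformly on $K$, the endpoint of $\omega_y$ is within $r/2$ of $(x_0,0)+y$ for all $|y|\le2r$. Fix such a $t$.

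\smallskip
\emph{Step 2: polygonal paths.} Cut $[0,t]$ into $n$ equal intervals. On an interval where $\omega_y$ has mean velocity $c$, use in turn the velocities $e_1,-e_1,\dots,e_d,-e_d$, which belong to $\cV$. Give to $\pm e_i$ the fraction $\frac1{2d}\pm\frac{c_i}2\ge\frac1{4d}$ of the interval. The resulting path agrees with $\omega_y$ at the mesh points. For $n$ large, its endpoint is therefore within $3r/4$ of $(x_0,0)+y$. Fix such an $n$.

This path has $N=2dn$ segments, each of duration at least $t/(4dn)$. Their velocities $w_1,\dots,w_N$ do not depend on $x$ or $y$. Their starting times $0=s_1<s_2(y)<\dots<s_N(y)$ are affine in $y$, with a linear part that does not depend on $x$.

\smallskip
\emph{Step 3: trajectories of the process.} Let $\eta<t/(8dn)$ and $s_{N+1}=t-\eta$. Consider trajectories that tumble exactly $m$ times in each window $(s_j(y),s_j(y)+\eta)$, for $1\le j\le N+1$, and at no other time. For $j\le N$, require the velocity after the $j$-th window to lie in $\dB(w_j,\eta)$. Let $\mathbf o$ be the list of the offsets of the tumbles within their windows, and $\mathbf v$ the list of the new velocities. Denote the endpoint by $\Phi_{\mathbf o,\mathbf v}(y)$.

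Such a trajectory stays within $(t+2N+2)\eta$ of the polygonal path. For $\eta$ small, we thus have
\begin{equation}\label{eq:close}
|\Phi_{\mathbf o,\mathbf v}(y)-(x_0,0)-y|\le r\qquad\text{for }|y|\le2r,
\end{equation}
both for the given system and for all close enough ones. Moreover $\Phi_{\mathbf o,\mathbf v}$ is Lipschitz in $y$. Its constant $L_0$ is uniform in $\mathbf o$, $\mathbf v$, the initial state and the system.

Let $|y'|\le r$. By \eqref{eq:close}, the map $y\mapsto y'+y+(x_0,0)-\Phi_{\mathbf o,\mathbf v}(y)$ sends $\dB(0,2r)$ into itself. By Brouwer's theorem it has a fixed point. So the image of $\Phi_{\mathbf o,\mathbf v}$ contains $\dB((x_0,0),r)$. Consequently, for every Borel set $S$,
\begin{equation}\label{eq:area}
\Leb\{|y|\le2r:\ \Phi_{\mathbf o,\mathbf v}(y)\in S\}\ge L_0^{-(d+k)}\,\Leb\big(S\cap\dB((x_0,0),r)\big).
\end{equation}

Put $N'=m(N+1)$ and $v_0=v$. For each fixed $y$, the probability that $(X_t,Z_t)\in S$ and $V_t\in S'$ is at least
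\[
\lambda_-^{N'}e^{-\lambda_+t}\int\mathbf 1_S(\Phi_{\mathbf o,\mathbf v}(y))\,\mathbf 1_{S'}(v_{N'})\prod_{j=1}^N\mathbf 1_{\dB(w_j,\eta)}(v_{jm})\;d\mathbf o\prod_{i=1}^{N'}Q(v_{i-1},dv_i).
\]
Average this over $y\in\dB(0,2r)$, and apply Fubini's theorem and \eqref{eq:area}. By (V), the remaining integral over $\mathbf v$ is at least $c_0^{N+1}\sigma(S')\prod_j\sigma(\dB(w_j,\eta))$. The offsets range over a set of volume $(\eta^m/m!)^{N+1}$. This proves \eqref{eq:minor} on product sets, hence on all Borel sets.
\end{proof}

\begin{cor}\label{cor:harris}
Suppose that $U$ is not constant. Let $W\ge1$ have bounded sublevel sets. Assume that, for some $T>0$, one has $\sup_{t\le T}\|P_t\|_W<\infty$ and $P_TW\le aW+b$ with $a\in(0,1)$. Then the conclusion of Theorem~\ref{th:main} holds with the weight $W$.
\end{cor}
\begin{proof}
By Rademacher's theorem there is a point $x_0$ as in Lemma~\ref{le:minor}. For every $j\ge1$ we have $P_{jT}W\le aW+b/(1-a)$. For $j$ large, \eqref{eq:minor} holds at time $jT$ on the set $\{W\le1+2b/(1-a)^2\}$. So Theorem~\ref{th:harris} applies to $P_{jT}$. Its invariant law $\mu$ is invariant for the whole semigroup by uniqueness, and \eqref{eq:main} follows.

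Given the tumbling times and the velocities, the map $(x,z)\mapsto(X_t,Z_t)$ is bi-Lipschitz. Since $\sigma Q=\sigma$, the semigroup therefore preserves absolute continuity with respect to $dx\,\sigma(dv)\,dz$. Thus $\mu$ is a limit in total variation of absolutely continuous laws, and is itself absolutely continuous.
\end{proof}

\section{The confinement}\label{sec:confinement}

\subsection{Constant gradients}

\begin{proof}[Proof of Theorem~\ref{th:drift} \textup{(i)}]
Here $u_t=-g\cdot V_t$, so $(V,Z)$ is a Markov process. By Lemma~\ref{le:minor} with $K=\{0\}\times\cZ$, it satisfies Doeblin's condition. It therefore has a unique invariant law $\nu_g$, and converges to it exponentially fast, uniformly in the initial state. Writing $\dE^g$ for the expectation in this landscape, we get
\begin{equation}\label{eq:lln}
\big|\dE^g_\zeta[g\cdot(X_t-x)]+J(g)\,t\big|\le C_g\qquad\text{for all }\zeta\text{ and }t .
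\end{equation}
Start $(V,Z)$ from $\nu_g$ and take expectations in \eqref{eq:identity}. This gives
\[
\int v\,d\nu_g=-\int\kappa(z)(g\cdot v)\,v\,d\nu_g,
\]
and \eqref{eq:J} follows.

Stationarity also gives $\int\lambda(z)(Qf-f)(v)\,d\nu_g=0$ for every bounded function $f$ of $v$. So the velocity marginal of $\lambda\nu_g$ is invariant under $Q$, and by (V) it equals $\nu_g(\lambda)\sigma$. In particular
\[
\int\lambda(z)(g\cdot v)^2\,d\nu_g=\nu_g(\lambda)\,\Sigma\,|g|^2 .
\]
For a monotone pathway we have $\kappa\ge(\min_\cZ\kappa)\lambda/\lambda_+>0$ by Lemma~\ref{le:tau}, and \eqref{eq:Jlow} follows. Finally, \eqref{eq:apriori} shows that $\nu_g$ is carried by $\{|z|\le C|g|\}$. On that set $\kappa/\lambda\to\kappa(0)/\lambda(0)$ and $\lambda\to\lambda(0)$ as $g\to0$. This gives the expansion of $J$.
\end{proof}

\subsection{Slowly varying gradients}

\begin{proof}[Proof of Theorem~\ref{th:drift} \textup{(ii)} and of Theorem~\ref{th:main}]
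The set $\cG$ is compact and does not contain $0$. Suppose first that $J>0$ on $\cG$. We claim that there are $T$ and $R$ such that
\begin{equation}\label{eq:foster}
\dE_\zeta[U(X_T)-U(x)]\le-1\qquad\text{whenever }|x|\ge R .
\end{equation}

For $g\in\cG$, use \eqref{eq:lln} to choose $t_g$ such that $\dE^g_\zeta[g\cdot(X_{t_g}-x)]\le-2$ for all $\zeta$. By Lemma~\ref{le:compare}, there is $\eta_g>0$ such that $\dE_\zeta[U(X_{t_g})-U(x)]\le-1$ as soon as $|\nabla U-g|\le\eta_g$ on $\dB(x,t_g)$. Cover $\cG$ by finitely many open balls with centers $g_i$ and radii $\eta_{g_i}/2$. Put $t_*=\max_it_{g_i}$ and $T=t_*(Gt_*+2)$.

By (U), for $|x|$ large there is an index $i$ such that $|\nabla U-g_i|\le\eta_{g_i}$ on all of $\dB(x,T)$. Cut $[0,T]$ into blocks of length $t_{g_i}$. There are at least $T/t_*-1$ complete blocks. By the Markov property, each contributes at most $-1$ to the left side of \eqref{eq:foster}. The remainder contributes at most $Gt_*$. This proves the claim.

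Now $|U(X_T)-U(x)|\le GT$, and $e^s\le1+s+s^2$ for $|s|\le1$. So for $\theta>0$ small, the function $W=e^{\theta U}$ satisfies $P_TW\le(1-\theta/2)W$ on $\{|x|\ge R\}$. Also $P_tW\le e^{\theta Gt}W$ everywhere. Corollary~\ref{cor:harris} applies and gives the conclusion. In view of \eqref{eq:Jlow}, this also proves Theorem~\ref{th:main}.

Suppose now that $J<0$ on $\cG$. The same argument gives $P_Te^{-\theta U}\le e^{-\theta U}$ on $\{|x|\ge R\}$. Let $R'\ge R$. By optional stopping, the sequence $(X_{jT})_{j\ge0}$ visits $\dB(0,R')$ with probability at most
\[
e^{-\theta U(x)}\max_{\dB(0,R')}e^{\theta U},
\]
and this tends to $0$ as $|x|\to\infty$. On the other hand, this sequence almost surely leaves every ball. Indeed, from any state, with probability bounded below, the cell tumbles $m$ times in one unit of time, acquires a speed of at least $1/2$, and then runs for a prescribed long time. So $\dB(0,R')$ is almost surely visited finitely often. Since the speed is bounded, $|X_t|\to\infty$.
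\end{proof}

\subsection{Convex landscapes}

\begin{proof}[Proof of Theorem~\ref{th:convex}]
Let $T_1$ be the time of the first tumble, and set
\[
I(x,z)=\int\dE_{(x,v,z)}\big[\,|X_{T_1}|-|x|\,\big]\,\sigma(dv).
\]
We first show that $\limsup_{|x|\to\infty}\sup_zI(x,z)<0$. Let $|x_n|\to\infty$. Along a subsequence, $x_n/|x_n|\to e$, $z_n\to z$, and $U(x_n+\cdot)-U(x_n)$ converges locally uniformly to some function $U_\infty$. Put $c=\lim_{t\to\infty}U(te)/t$, which is positive because $U$ is convex and tends to infinity. For $t\ge0$ and $y\in\dR^d$, convexity gives
\begin{gather*}
U(x_n+y+te)-U(x_n+y)\le ct,\\
U\Big(x_n+y+t\frac{x_n}{|x_n|}\Big)-U(x_n+y)\ge t\,\frac{U(x_n+y)-U(y)}{|x_n|}.
\end{gather*}
Since $U$ is Lipschitz, the last expression tends to $ct$. Hence
\begin{equation}\label{eq:split}
U_\infty(y+te)=U_\infty(y)+ct .
\end{equation}

Let $\bar T(v)$ be the mean of $T_1$ in the landscape $U_\infty$, starting from $(0,v,z)$. By \eqref{eq:int} and dominated convergence,
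\[
I(x_n,z_n)\longrightarrow\int(e\cdot v)\,\bar T(v)\,\sigma(dv).
\]
Pair each $v$ such that $e\cdot v>0$ with its mirror image $v'=v-2(e\cdot v)e$. By \eqref{eq:split}, the input along the run with velocity $v'$ exceeds the input along the run with velocity $v$ by the constant $2c\,e\cdot v$. So $\bar T(v')>\bar T(v)$, and the limit above is negative. This proves the assertion about $I$.

For small $\theta>0$, define
\[
W(\zeta)=\dE_\zeta\big[\exp(\theta|X_{T_1}|+\theta^2T_1)\big].
\]
The time $T_1$ is stochastically dominated by an exponential variable of parameter $\lambda_-$. So $W$ is bounded above and below by multiples of $e^{\theta|x|}$, and
\[
e^{-\theta|x|}\int W(x,v,z)\,\sigma(dv)\le1+\theta I(x,z)+C\theta^2 .
\]
For $\theta$ small, the right side is at most $1$ outside a ball. Along a run, $W$ has derivative $(\lambda-\theta^2)W-\lambda e^{\theta|x|}$. Therefore
\[
LW=-\theta^2W+\lambda(z)\Big(\int W(x,v',z)\,\sigma(dv')-e^{\theta|x|}\Big)\le-\theta^2W+C .
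\]
Dynkin's formula gives $P_tW\le e^{-\theta^2t}W+C\theta^{-2}$, and Corollary~\ref{cor:harris} concludes the proof.
\end{proof}

\section{The rate of convergence in shallow gradients}\label{sec:rate}

We now work under the hypotheses of Theorem~\ref{th:rate}. Write $\bar P^\eps_t=P^\eps_{t/\eps^2}$ and $\xi^\eps_t=\eps X_{t/\eps^2}$, and let $P^0_t$ be the semigroup of \eqref{eq:KS}. Put
\[
W=e^{\chi U/2D},\qquad \rho_\infty=\frac{\chi^2}{4D}\min_{g\in\cG}|g|^2>0 .
\]
A function on $\dR^d$ is regarded as a function on $E$ by evaluating it at $\eps x$. In particular we write $W$ for $W_\eps$. Given a sequence $\eps_n\to0$, we abbreviate $\bar P^{\eps_n}$ to $\bar P^n$. For states $\zeta_n=(x_n,v_n,z_n)$, the notation $\zeta_n\to a$ means that $\eps_nx_n\to a$, with no condition on $v_n$ or $z_n$. By \eqref{eq:apriori},
\begin{equation}\label{eq:smallZ}
|Z_t|\le C(e^{-\gamma t}+\eps).
\end{equation}

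\subsection{The diffusion limit}

Limits of the following kind are known \cite{EO04,EO05,RS}. We need a version with moving starting points, which is a direct consequence of \eqref{eq:identity}.

\begin{lem}\label{le:limit}
Let $\eps_n\to0$, let $\zeta_n$ be initial states, and put $a_n=\eps_nx_n$. Suppose that $\nabla U(a_n+\cdot)$ converges locally uniformly to a function $\mathsf g$. Then $\xi^{\eps_n}-a_n$ converges in law, in $C([0,\infty),\dR^d)$, to the solution of
\[
d\xi_t=-\chi\,\mathsf g(\xi_t)\,dt+\sqrt{2D}\,d\beta_t,\qquad\xi_0=0 .
\]
Moreover, for all $c,T>0$, the expectation $\dE_\zeta\exp(c|\xi^\eps_t-\xi^\eps_0|)$ is bounded uniformly in $\eps$, $\zeta$ and $t\le T$.
\end{lem}
\begin{proof}
Put $(\bar V_t,\bar Z_t)=(V_{t/\eps^2},Z_{t/\eps^2})$ and $\bar M_t=\eps M_{t/\eps^2}$. Identity \eqref{eq:identity} reads
\begin{equation}\label{eq:scaled}
\xi^\eps_t-\xi^\eps_0=-\int_0^t\kappa(\bar Z_s)(\bar V_s\otimes\bar V_s)\nabla U(\xi^\eps_s)\,ds+\bar M_t+O(\eps).
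\end{equation}
The integrand is bounded. The martingale $\bar M$ has jumps of size $O(\eps)$ and bracket $O(t)$. This gives the exponential moments.

For a bounded function $f$ on $\cV$, the function $\hat f=\sum_{j\ge0}(Q^jf-\sigma(f))$ is bounded by (V). The process
\[
\hat f(V_t)+\int_0^t\lambda(Z_s)\big(f(V_s)-\sigma(f)\big)ds
\]
is a martingale with bracket $O(t)$. Since $\bar Z_s\to0$ for $s>0$ by \eqref{eq:smallZ}, it follows that $\int_0^tf(\bar V_s)\,ds\to t\sigma(f)$ in probability. Now $\sigma(v\otimes v)=\Sigma\,\mathrm{Id}$ and $\sigma(\Gamma)=2\ba\Sigma\,\mathrm{Id}$. Hence, in probability,
\[
\int_0^t\kappa(\bar Z_s)\,\bar V_s\otimes\bar V_s\,ds\to\chi t\,\mathrm{Id},\qquad\langle\bar M\rangle_t\to2Dt\,\mathrm{Id}.
\]
By the martingale central limit theorem \cite[Theorem~7.1.4]{EK}, $\bar M$ converges in law to $\sqrt{2D}\,\beta$. By \eqref{eq:scaled}, the sequence $\xi^{\eps_n}-a_n$ is tight, and every limit point solves the stated equation. That equation has a unique solution because $\mathsf g$ is Lipschitz.
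\end{proof}

We record three consequences. They use the uniform integrability provided by the lemma, and the fact that the solution of \eqref{eq:KS} has a density at positive times.
\begin{itemize}
\item[(a)] For all $c,T>0$, one has $\bar P^\eps_tW^c\le C_{c,T}W^c$ for all $\eps$ and all $t\le T$.
\item[(b)] Let $\|f_n\|_W$ be bounded. Suppose that, for almost every $a'$, one has $f_n(\zeta'_n)\to f(a')$ whenever $\zeta_n'\to a'$. Then $\bar P^n_tf_n(\zeta_n)\to P^0_tf(a)$ whenever $t>0$ and $\zeta_n\to a\in\dR^d$.
\item[(c)] If $|\eps_nx_n|\to\infty$ and $\nabla U(\eps_nx_n)\to g$, then
\[
\frac{\bar P^n_tW(\zeta_n)}{W(\zeta_n)}\longrightarrow\dE\exp\Big(\frac{\chi}{2D}\,g\cdot\big(-\chi gt+\sqrt{2D}\,\beta_t\big)\Big)=e^{-\chi^2|g|^2t/4D}.
\]
\end{itemize}

\subsection{The coupling of nearby cells}

The next lemma allows us to pass from weak convergence to estimates in total variation.

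\begin{lem}\label{le:couple}
Let $\nabla U(a)\ne0$. For $h>0$, put
\[
\Delta(h)=\inf_{\delta>0}\ \sup\Big\{\|\bar P^\eps_h(\zeta,\cdot)-\bar P^\eps_h(\zeta',\cdot)\|_\TV:\ \eps\le\delta,\ |\eps x-a|\le\delta,\ |\eps x'-a|\le\delta\Big\}.
\]
Then $\Delta(h)=0$.
\end{lem}
\begin{proof}
\emph{Step 1: the free flight.} Consider the process $(X,V)$ that tumbles at the constant rate $\lambda(0)$. We claim that, for two initial conditions $(x,v)$ and $(x',v')$, its laws at time $t\geq1$ are at distance at most
\begin{equation}\label{eq:free}
C(1+|x-x'|)/\sqrt t
\end{equation}
in total variation.

Apply Lemma~\ref{le:minor} with a constant rate and a linear landscape, and forget $Z$. We obtain $t_1,p_1>0$ and a probability density $\psi^2$, with $\psi\in C_c^\infty(\dR^d)$, such that the law of $(X_{t_1}-X_0,V_{t_1})$ dominates $p_1\psi^2(y)dy\,\sigma(dv)$ for every $V_0$. Generate $j=\lfloor t/t_1\rfloor$ steps of length $t_1$ by tossing independent coins with success probability $p_1$. On a success, draw the increment from $\psi^2$ and, independently, the velocity from $\sigma$. On a failure, use the residual kernel.

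Use the same coins for the two flights, and the same velocities on successes. After the first success, which occurs at a geometric step $N_0$, use the same residual draws as well. Let $N$ be the number of successes, and condition on everything except the $N$ increments drawn from $\psi^2$. If $N\ge1$, the final velocities are equal. The conditional laws of the final positions are translates of the $N$-fold convolution of $\psi^2$, and they differ by a shift $y$ with $|y|\le|x-x'|+2t_1N_0$.

Spread this shift equally over the $N$ increments. The squared Hellinger distance is subadditive on products, so the total variation distance is at most
\[
\sqrt N\,\|\psi-\psi(\cdot-y/N)\|_{L^2}\le\|\nabla\psi\|_{L^2}\,|y|/\sqrt N .
\]
The event $\{N<p_1j/2\}$ has probability $O(1/j)$, and \eqref{eq:free} follows.

\smallskip
\emph{Step 2: one attempt.} Let $\eps=\eps_n\to0$ and $\zeta_n,\zeta_n'\to a$. We couple the two processes in three stages.

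First let them run independently for a time $\gamma^{-1}\log(1/\eps)$. From then on, both internal states remain in $\dB(0,C_1\eps)$ by \eqref{eq:smallZ}, with $C_1$ a fixed constant. At the end of this stage, the distance between the positions is at most
\[
R_n=1+|x_n-x_n'|+2\gamma^{-1}\log(1/\eps)=o(1/\eps).
\]

The second stage lasts for a time $t_n=R_n/\eps$. During it, $\lambda(Z)=\lambda(0)+O(\eps)$. The relative entropy of the law of the path of $(X,V)$, with respect to that of the free flight, is therefore
\[
\dE\int_0^{t_n}\Big(\lambda(Z_s)\log\frac{\lambda(Z_s)}{\lambda(0)}-\lambda(Z_s)+\lambda(0)\Big)ds\le C\eps^2t_n .
\]
By Pinsker's inequality and \eqref{eq:free}, the laws of the two final positions are at distance at most $C(\eps\sqrt{t_n}+R_n/\sqrt{t_n})=2C\sqrt{\eps R_n}$, which tends to $0$. So we can make the positions equal with probability tending to one. The elapsed time is $o(\eps^{-2})$. By Lemma~\ref{le:limit}, the common position $x$ satisfies $\eps x\to a$ in probability.

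In the third stage, consider $(X-x,V,Z/\eps)$. It is a process of the form \eqref{eq:gen}, with data
\[
\tilde F(z)=\frac{F(\eps z)}{\eps},\qquad\tilde U(y)=\frac{U(\eps x+\eps y)-U(\eps x)}{\eps},\qquad\tilde\lambda(z)=\lambda(\eps z).
\]
The functions $\tilde F$ and $\tilde U$ have bounded Lipschitz constants. As $\eps\to0$ and $\eps x\to a$, they converge locally uniformly to $z\mapsto Az$ and $y\mapsto\nabla U(a)\cdot y$. This linear system satisfies (P) on any large enough ellipsoid defined by a quadratic Lyapunov function of $A$. Apply the stability part of Lemma~\ref{le:minor} to it, with $K=\{0\}\times\dB(0,C_1)$. We find that, after a fixed time, the two complete states can be made equal with probability at least $p$. The number $p>0$ depends on $a$, but not on the sequences.

\smallskip
\emph{Step 3: repeated attempts.} The attempt takes a deterministic time $o(\eps^{-2})$, and it succeeds with probability at least $p-o(1)$. At its end, both rescaled positions still tend to $a$ in probability. The total variation distance is nonincreasing in time, so the Markov property gives
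\[
\limsup_n\|\bar P^n_{2h}(\zeta_n,\cdot)-\bar P^n_{2h}(\zeta'_n,\cdot)\|_\TV\le(1-p)\Delta(h).
\]
The sequences were arbitrary, so $\Delta(2h)\le(1-p)\Delta(h)$ for every $h>0$. Thus $\Delta(h)\le(1-p)^j\Delta(2^{-j}h)\le(1-p)^j$ for all $j$.
\end{proof}

\begin{cor}\label{cor:compact}
Let $\eps_n\to0$ and $\|f_n\|_W\le1$. There are a subsequence and a function $f$ on $\dR^d$, with $\|f\|_W\le C$, such that
\[
\bar P^n_{1+t}f_n(\zeta_n)\to P^0_tf(a)\qquad\text{whenever }t>0\text{ and }\zeta_n\to a\in\dR^d .
\]
The constant $C$ does not depend on the sequences.
\end{cor}
\begin{proof}
Put $h_n=\bar P^n_1f_n$. By (a), $\|h_n\|_W\le C$. By the Cauchy--Schwarz inequality,
\[
|h_n(\zeta)-h_n(\zeta')|^2\le2\,\|\bar P^n_1(\zeta,\cdot)-\bar P^n_1(\zeta',\cdot)\|_\TV\,\big(\bar P^n_1W^2(\zeta)+\bar P^n_1W^2(\zeta')\big).
\]
Let $a$ belong to the open set $O=\{\nabla U\ne0\}$. By (a) and Lemma~\ref{le:couple}, the oscillation of $h_n$ on $\{|\eps_nx-a|\le\delta\}$ tends to $0$ as $n\to\infty$ and then $\delta\to0$. Extract a diagonal subsequence on a countable dense subset of $O$, as in the Arzel\`a--Ascoli theorem. This yields a continuous function $f$ on $O$ such that $h_n(\zeta_n)\to f(a)$ whenever $\zeta_n\to a\in O$. Set $f=0$ on the negligible complement of $O$, and apply (b).
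\end{proof}

\subsection{The limiting semigroup}

The following facts belong to the classical theory of Schr\"odinger semigroups \cite{Si}. We include the short proofs.

\begin{lem}\label{le:schr}
One has $0<\rho_0\le\rho_\infty$, and $\|P^0_t-\mu_0\|_W\le C_\rho e^{-\rho t}$ for every $\rho<\rho_0$. Moreover:
\begin{itemize}
\item[\textup{(i)}] If $\rho_0<\rho_\infty$, then $e^{-2\rho_0}$ is an isolated eigenvalue of $P^0_2$ on $L^2(\mu_0)$. It has a continuous eigenfunction $\phi$ with $\|\phi\|_W<\infty$.
\item[\textup{(ii)}] If $\|f\|_W<\infty$ and $P^0_2f=wf$, where $w\in\mathbb C$ and $|w|>e^{-2\rho_\infty}$, then $|f|\le CW^\vartheta$ for some $\vartheta\in(0,1)$. In particular $f\in L^2(\mu_0)$.
\end{itemize}
\end{lem}
\begin{proof}
By Girsanov's formula, $W^{-1}P^0_t(Wf)=e^{-tH}f$, where
\[
H=-D\nabla\cdot\nabla+q,\qquad q=\frac{\chi^2}{4D}|\nabla U|^2-\frac\chi2\,\nabla\cdot\nabla U .
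\]
The function $q$ is bounded, and its lower limit at infinity is $\rho_\infty$. So the spectrum of $H$ on $L^2(dx)$ is discrete below $\rho_\infty$. Its bottom is the simple eigenvalue $0$, with normalized eigenfunction $\psi_0\propto1/W$, and its gap is $\rho_0$. Hence $\rho_0>0$. By the Feynman--Kac formula, the kernel of $e^{-tH}$ is at most $e^{t\|q\|_\infty}$ times the heat kernel. So $e^{-H}$ is bounded from $L^2$ to $L^\infty$. This gives (i), continuity being a consequence of elliptic regularity.

Let $\Pi$ be the orthogonal projection on $\psi_0$. We must bound $(e^{-tH}-\Pi)f(x)$ for $|f|\le1$ and $t\ge1$. Write $f=f_1+f_2$, where $f_1=f\mathbf 1_{\dB(x,Rt)}$. Since $e^{-tH}-\Pi=e^{-H}(e^{-(t-1)H}-\Pi)$,
\[
|(e^{-tH}-\Pi)f_1(x)|\le Ce^{-\rho_0t}\|f_1\|_{L^2}\le C(Rt)^{d/2}e^{-\rho_0t}.
\]
For $R$ large, the Gaussian bound gives $|e^{-tH}f_2(x)|\le Ce^{-\rho_0t}$. Also, $\psi_0$ decays exponentially, and $|x|+|y|\ge Rt$ when $f_2(y)\neq0$. So $|\Pi f_2(x)|\le Ce^{-\rho_0t}$ for $R$ large. This proves the bound on $\|P^0_t-\mu_0\|_W$.

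The Gaussian computation in (c), applied to \eqref{eq:KS}, shows that
\begin{equation}\label{eq:infty}
\limsup_{|a|\to\infty}\frac{P^0_tW^\vartheta(a)}{W^\vartheta(a)}=e^{-\vartheta(2-\vartheta)\rho_\infty t}\qquad\text{for }0<\vartheta\le1 .
\end{equation}
For $\vartheta=1$, the left side is at most $C_\rho e^{-\rho t}$ for all $t$ and all $\rho<\rho_0$. Hence $\rho_0\le\rho_\infty$.

It remains to prove (ii). By \eqref{eq:infty}, there are $\vartheta,c\in(0,1)$ and a ball outside which $P^0_2W^\vartheta\le|w|W^\vartheta$ and $P^0_2W\le c|w|W$. Let $C$ be the supremum of $|f|$ on this ball, and put $s=\sup(|f|-CW^\vartheta)_+/W<\infty$. Outside the ball,
\[
|f|\le|w|^{-1}P^0_2(CW^\vartheta+sW)\le CW^\vartheta+csW .
\]
Thus $s\le cs$, and $s=0$.
\end{proof}

\subsection{The uniform bound}

\begin{proof}[Proof of Theorem~\ref{th:rate} \textup{(i)} and \textup{(ii)}]
Consider the coefficient
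\[
\delta_\eps(t)=\sup_{\|f\|_W\le1}\ \sup_{\zeta,\zeta'}\frac{|\bar P^\eps_tf(\zeta)-\bar P^\eps_tf(\zeta')|}{W(\zeta)+W(\zeta')}.
\]
It is the norm of $\bar P^\eps_t$ acting on signed measures $\eta$ of total mass zero, for the norm $\int W\,d|\eta|$. It is therefore submultiplicative. Fix $\rho<\rho'<\rho_0$. We claim that
\begin{equation}\label{eq:dob}
\limsup_{\eps\to0}\delta_\eps(1+T)\le Ce^{-\rho'T},
\end{equation}
with $C$ independent of $T>0$.

Choose $\eps_n$, $f_n$, $\zeta_n$ and $\zeta'_n$ that realize the upper limit, and let $f$ be given by Corollary~\ref{cor:compact}. After a further extraction, there are two cases. If $\zeta_n\to a\in\dR^d$, Lemma~\ref{le:schr} gives
\[
\lim_n\frac{|\bar P^n_{1+T}f_n(\zeta_n)-\mu_0(f)|}{W(\zeta_n)}=\frac{|P^0_Tf(a)-\mu_0(f)|}{W(a)}\le Ce^{-\rho'T}.
\]
If $|\eps_nx_n|\to\infty$, then (a) and (c) bound the upper limit of the same ratio by $Ce^{-\rho_\infty T}\le Ce^{-\rho'T}$. The same holds for $\zeta'_n$, and \eqref{eq:dob} follows.

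Taking $T$ large, we get $\delta_\eps(1+T)\le e^{-\rho(1+T)}$ for all small $\eps$. The contraction principle provides an invariant law $\mu_\eps$. It also bounds $\mu_\eps(W)$ uniformly in $\eps$: start the iteration from a state with $x=0$, and use (a). Submultiplicativity and (a) now give (i). Uniqueness of $\mu_\eps$ follows, since the law converges to $\mu_\eps$ from every initial state.

For (ii), let $f$ be bounded and continuous on $\dR^d$, and let $\zeta_0$ be a state with $x=0$. Then
\[
|\mu_\eps(f)-\mu_0(f)|\le|\bar P^\eps_tf(\zeta_0)-P^0_tf(0)|+Ce^{-\rho t}.
\]
Let $\eps\to0$, using (b), and then let $t\to\infty$.
\end{proof}

\subsection{The sharpness of the rate}

\begin{proof}[Proof of Theorem~\ref{th:rate} \textup{(iii)}]
The limit defining $\rho_\eps$ exists by submultiplicativity, and (i) gives $\liminf\rho_\eps/\eps^2\ge\rho_0$. For the reverse inequality we distinguish two cases.

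\smallskip
\emph{Case 1: $\rho_0=\rho_\infty$.} Let $g\in\cG$ have minimal norm, and let $\delta>0$. By (c), there is $\eta>0$ such that $\bar P^\eps_1W(\zeta)\ge e^{-\rho_\infty-\delta}W(\zeta)$ whenever
\[
\eps\le\eta,\qquad|\eps x|\ge1/\eta,\qquad|\nabla U(\eps x)-g|\le\eta .
\]
Fix $\eps\le\eta$ and an integer $j$. By (U), the last two conditions hold on balls of arbitrarily large radius, located arbitrarily far away. The speed is bounded. Hence $\bar P^\eps_jW(\zeta)\ge e^{-j(\rho_\infty+\delta)}W(\zeta)$ at states where $W(\zeta)$ is arbitrarily large. It follows that $\|\bar P^\eps_j-\mu_\eps\|_W\ge e^{-j(\rho_\infty+\delta)}$ for all $j$, and so $\rho_\eps/\eps^2\le\rho_0+\delta$.

\smallskip
\emph{Case 2: $\rho_0<\rho_\infty$.} We show that the eigenvalue $w_0=e^{-2\rho_0}$ persists, in the spirit of \cite{KL}. Functions are now complex valued. Let $\mathcal D$ be a closed disc with center $w_0$ and small radius $\delta$. We take it inside $\{e^{-2\rho_\infty}<|w|<1\}$, and containing no other point of the spectrum of $P^0_2$ on $L^2(\mu_0)$. We claim that there is $c>0$ such that, for all small $\eps$,
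\begin{equation}\label{eq:res}
\|(w-\bar P^\eps_2)f\|_W\ge c\,\|f\|_W\qquad\text{for all }w\in\partial\mathcal D\text{ and all }f\text{ with }\|f\|_W<\infty .
\end{equation}

Suppose not. Then there are $\eps_n\to0$, $w_n\to w\in\partial\mathcal D$ and functions $f_n$ with $\|f_n\|_W=1$ and $\|f_n-w_n^{-1}\bar P^n_2f_n\|_W\to0$. By Corollary~\ref{cor:compact}, along a subsequence there is a function $f$ such that $f_n(\zeta_n)\to f(a)$ whenever $\zeta_n\to a\in\dR^d$. We have $\|f\|_W\le1$, and $P^0_2f=wf$ by (b).

Choose $\zeta_n$ such that $|f_n(\zeta_n)|/W(\zeta_n)\to1$. If $\eps_nx_n$ were unbounded, (c) would give $|w|\le e^{-2\rho_\infty}$, which is false. So $\eps_nx_n$ is bounded, and $f\ne0$. By Lemma~\ref{le:schr}~(ii), $w$ is then an eigenvalue of $P^0_2$ on $L^2(\mu_0)$. This contradicts the choice of $\mathcal D$ and proves \eqref{eq:res}.

Suppose now that, along some sequence $\eps\to0$, the operator $\bar P^\eps_2$ on $\{\|f\|_W<\infty\}$ has no spectrum in $\mathcal D$. Its resolvent is then analytic near $\mathcal D$. By \eqref{eq:res} and the maximum principle, the resolvent has norm at most $1/c$ at $w_0$. Hence the eigenfunction $\phi$ of Lemma~\ref{le:schr}~(i) satisfies
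\[
\|(w_0-\bar P^\eps_2)\phi\|_W\ge c\,\|\phi\|_W>0 .
\]
But the left side tends to $0$. For bounded values of $\eps x$ this follows from (b). For large values it follows from (a) and the bound $|\phi|\le CW^\vartheta$ of Lemma~\ref{le:schr}~(ii).

So, for all small $\eps$, the operator $\bar P^\eps_2$ has spectrum in $\mathcal D$. Since $1\notin\mathcal D$, so does $\bar P^\eps_2-\mu_\eps$. The spectral radius of the latter is $e^{-2\rho_\eps/\eps^2}$. Therefore $e^{-2\rho_\eps/\eps^2}\ge e^{-2\rho_0}-\delta$ for all small $\eps$. As $\delta$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\addcontentsline{toc}{section}{\refname}
\end{document}
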